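\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb{R}}

\title[On higher dimensional difference sets]{A Short Proof of the Lower Bound for Higher Dimensional Difference Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d \geq 2$ and let $A$ be a finite set whose affine span is $\R^d$. We give a short proof of Mudgal's estimate
\[ |A-A| \geq \Big(2d-2+\frac{1}{d-1}\Big)|A| - O_d(|A|^{1-\delta}), \]
with an explicit $\delta>0$ depending only on $d$. The proof uses neither Freiman's theorem nor compressions, and its only non-trivial input is the Pl\"unnecke--Ruzsa inequality. A few further lines recover, for $d\geq 4$, the sharp error term obtained by Conlon and Lim for large sets.
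\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the number of differences that a finite set must have if it spans $\R^d$. For finite, non-empty $A,B \subseteq \R^d$, put
\[ A \pm B = \{a \pm b \mid a \in A,\ b \in B\}, \]
and let $\dim(A)$ be the dimension of the affine span of $A$.

For sums, the question is settled by Freiman's lemma \cite[Lemma 5.13]{TV}: if $\dim(A)=d$, then $|A+A| \geq (d+1)|A| - d(d+1)/2$. Freiman, Heppes and Uhrin \cite{FHU} obtained the same bound for $|A-A|$, and Ruzsa \cite{Ru} extended it to sums of two different sets. For differences it is optimal only when $d \leq 2$. Stanchescu found the optimal bound for $d=3$ in \cite{St98}, and in \cite{St01} he constructed arbitrarily large sets, each a union of $2d-2$ parallel arithmetic progressions, that give equality in the following conjecture. Throughout, we write
\[ c_d = 2d-2+\frac{1}{d-1}. \]

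\begin{conjecture}[Stanchescu] \label{conj}
If $d \geq 2$ and $A \subseteq \R^d$ is a finite set with $\dim(A)=d$, then
\[ |A-A| \geq c_d|A| - (2d^2-4d+3). \]
\end{conjecture}

Mudgal first reached the main term $(2d-2)|A|$ in \cite{Mu21}, and then proved the conjecture for $d \geq 4$ up to an error $O_d(|A|^{1-\delta})$ in \cite[Theorem 1.2]{Mu22}. Independently, Conlon and Lim \cite{CL} proved it exactly for all sufficiently large $A$. Both proofs use a covering lemma from \cite{Mu19} that rests on Freiman's theorem. Both also need a refinement of Ruzsa's inequality, which they derive from a planar theorem of Grynkiewicz and Serra \cite{GS} by a sequence of compressions. Our aim is to prove Mudgal's theorem without any of these tools, in the following explicit form.

\begin{theorem} \label{main}
Let $d \geq 2$, let $A \subseteq \R^d$ be a finite set with $\dim(A)=d$, and put $\delta = (24d^2\log_2(2d))^{-1}$. Then
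\[ |A-A| \geq \Big(2d-2+\frac{1}{d-1}\Big)|A| - 8d^2|A|^{1-\delta}. \]
\end{theorem}

Given $v \in \R^d \setminus\{0\}$, let $\pi_v$ be the orthogonal projection onto $v^{\perp}$, so that $|\pi_v(A)|$ counts the lines in direction $v$ that meet $A$. A pigeonhole argument will supply a direction for which this number is small. Theorem \ref{main} then follows from the next estimate, which holds in every direction.

\begin{theorem} \label{lines}
Let $d \geq 2$, let $A \subseteq \R^d$ be a finite set with $\dim(A)=d$, let $v \neq 0$ and put $r = |\pi_v(A)|$. Then
\[ |A-A| \geq c_d(|A|-r) + (d-1)r+1. \]
\end{theorem}

The earlier proofs run a geometric induction on $A$ itself, and so must keep track of the number of points on each line. We instead sort the lines by how many points they carry and sum by parts. This reduces Theorem \ref{lines} to the following inequality for subsets of $\pi_v(A)$, in which the lines play no part.

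\begin{theorem} \label{base}
If $X$ is a finite set with $\dim(X)=k \geq 1$, then
\[ |X-X| \geq k|X| + 1 + \max\{0,\ |X|/2-k\}. \]
\end{theorem}

Equality holds for the vertex sets of a simplex and of a cross-polytope. For large $X$ the bound is weaker than that of Freiman, Heppes and Uhrin; what matters here is that it has no negative constant term. The same reduction also yields the theorem of Conlon and Lim for $d\geq 4$, with an explicit threshold. We make no claim about Conjecture \ref{conj} below this threshold.

\begin{theorem} \label{sharp}
Let $d \geq 4$ and let $\delta$ be as in Theorem \ref{main}. Then Conjecture \ref{conj} holds whenever $|A| \geq (2d)^{4/\delta}$.
\end{theorem}

Several ideas below are borrowed. The plan of first covering $A$ by few parallel lines is Mudgal's \cite{Mu19,Mu21}, and the use of points outside the affine span of a subset also appears in \cite{Mu21}. The pigeonhole step in Lemma \ref{few} adapts the method of Croot, Ruzsa and Schoen \cite{CRS} for finding arithmetic progressions in sumsets; we combine it with the familiar device of playing distinct subset sums against the Pl\"unnecke--Ruzsa inequality. Deleting the face opposite a most populous facet is the inductive step of \cite{Mu22} and \cite{CL}. Lemma \ref{sum} is a consequence of the main theorem of \cite{Ru}, and we prove it by a version of the vertex removal argument of Freiman and Ruzsa. The new element is the reduction to Theorem \ref{base}, which removes the need for any refinement of Ruzsa's inequality.

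The paper is arranged as follows. In \S2 we find the direction $v$. In \S3 we deduce Theorems \ref{main} and \ref{lines} from Theorem \ref{base}, which is proved in \S4 using a sumset estimate established in \S5. The proof of Theorem \ref{main} is complete at that point, and \S6 adds the short deduction of Theorem \ref{sharp}.

\section{Additive combinatorics preliminaries}

We use the elementary bound
\begin{equation} \label{triv}
|U+V| \geq |U|+|V|-1
\end{equation}
for finite, non-empty $U,V \subseteq \R^d$. We also use the Pl\"unnecke--Ruzsa inequality in the following form, in which $sA$ denotes the $s$-fold sumset of $A$. It is the case $B=-A$ of \cite[Theorem 1.2]{Pe}, where a short proof is given.

\begin{lemma} \label{PR}
If $A$ is a finite, non-empty subset of an abelian group and $|A-A| \leq K|A|$, then $|sA-tA| \leq K^{s+t}|A|$ for all integers $s,t \geq 1$.
\end{lemma}

The next lemma replaces the appeal to Freiman's theorem.

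\begin{lemma} \label{few}
Let $K \geq 2$ be an integer and put $\delta = (6K^2\log_2 K)^{-1}$. If $A \subseteq \R^d$ is finite and non-empty and $|A-A| \leq K|A|$, then $|\pi_v(A)| \leq 2K|A|^{1-\delta}$ for some $v \neq 0$.
\end{lemma}

\begin{proof}
Put $n=|A|$, $h = \lfloor \delta \log_2 n\rfloor$ and $m = 2K^2h$, so that $K^{3m} = 2^{h/\delta} \leq n$. If $h=0$, then $n^{\delta}<2$ and any $v$ will do, so suppose that $h \geq 1$. The map
\[ (a_1,\dots,a_m) \mapsto (a_2-2a_1,\ a_3-2a_2,\ \dots,\ a_m-2a_{m-1}) \]
sends $A^m$ into $(A-2A)^{m-1}$, which has at most $(K^3n)^{m-1} < n^m$ elements by Lemma \ref{PR}. Hence two distinct tuples have the same image. Their difference has the form $(v,2v,4v,\dots,2^{m-1}v)$ with $v \neq 0$, and each of its entries lies in $A-A$.

Let $T$ be the set of sums of $h$ distinct entries. Then $T \subseteq \R v \cap (hA-hA)$, and uniqueness of binary expansions gives $|T| = \binom{m}{h} \geq (m/h)^h = (2K^2)^h$. Take one point of $A$ from each line in direction $v$ that meets $A$. The translates of $T$ by these points are disjoint subsets of $(h+1)A-hA$, so Lemma \ref{PR} gives
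\[ |\pi_v(A)| \, (2K^2)^h \leq K^{2h+1}n. \]
Thus $|\pi_v(A)| \leq 2^{-h}Kn \leq 2Kn^{1-\delta}$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{lines}}

In this section we take Theorem \ref{base} for granted.

\begin{proof}[Proof of Theorem \ref{main}]
Since $c_d \leq 2d$, we may assume that $|A-A| \leq 2d|A|$. Lemma \ref{few} with $K=2d$ provides $v \neq 0$ with $r = |\pi_v(A)| \leq 4d|A|^{1-\delta}$. By Theorem \ref{lines}, we have $|A-A| \geq c_d|A| - 2dr \geq c_d|A| - 8d^2|A|^{1-\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lines}]
Put $k=d-1$ and $X=\pi_v(A)$, so that $\dim(X)=k$ and $c_d = 2k+1/k$. Label $X = \{x_1,\dots,x_r\}$ so that the fibres $A_i = A \cap \pi_v^{-1}(x_i)$ satisfy $|A_1| \geq \dots \geq |A_r|$. Write
\[ X_j = \{x_1,\dots,x_j\} \quad \text{and} \quad k_j = \dim(X_j). \]
Set $u_j = |A_j|-|A_{j+1}|$ for $j<r$ and $u_r = |A_r|-1$. These numbers are non-negative, and
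\begin{equation} \label{parts}
|A_i|-1 = \sum_{j \geq i} u_j, \qquad |A|-r = \sum_{j=1}^r j u_j.
\end{equation}

For each $z \in X-X$, choose one pair $(a,b)$ with $x_a-x_b=z$ and $\max\{a,b\}$ as small as possible. Let $N_j$ be the total number of entries of chosen pairs that are at most $j$, so that each chosen pair contributes $0$, $1$ or $2$ to $N_j$. The sets $A_a-A_b$ belonging to the chosen pairs have distinct projections, and so are disjoint. By \eqref{triv}, each has at least $1+(|A_a|-1)+(|A_b|-1)$ elements. Summing and using \eqref{parts}, we obtain
\begin{equation} \label{layers}
|A-A| \geq |X-X| + \sum_{j=1}^r N_j u_j.
\end{equation}

We claim that
\begin{equation} \label{count}
N_j \geq 2|X_j-X_j| + 2j(k-k_j).
\end{equation}
The pair chosen for an element of $X_j-X_j$ has both entries at most $j$, which accounts for the first term. For the second, note that there are $k-k_j$ indices $i>j$ for which $x_i$ lies outside the affine span of $X_{i-1}$. Fix such an $i$, and an affine function $f$ that vanishes on $X_{i-1}$ and has $f(x_i)=1$. If $l \leq j$ and $x_a-x_b = x_i-x_l$ with $a,b \leq i$, then $f(x_a)-f(x_b)=1$, which forces $a=i$ and hence $b=l$. Therefore $(i,l)$ is a chosen pair, and in the same way so is $(l,i)$. This gives $2j(k-k_j)$ chosen pairs with exactly one entry at most $j$, proving \eqref{count}.

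For $j \geq 2$, we apply Theorem \ref{base} to $X_j$ in \eqref{count} and find that
\begin{equation} \label{Nj}
N_j \geq 2kj + 2 + \max\{0,\ j-2k_j\}.
\end{equation}
For $j=1$, inequality \eqref{count} reads $N_1 \geq 2k+2$. Since $k_j \leq k$, it follows that for every $j$,
\begin{equation} \label{Nj2}
N_j \geq 2kj + 2 + \max\{0,\ j-2k\} \geq 2kj + 2 + \frac{j-2k}{k} = c_d\, j.
\end{equation}
By \eqref{parts} and \eqref{layers}, we conclude that $|A-A| \geq |X-X| + c_d(|A|-r)$. Finally, $|X-X| \geq kr+1$ by Theorem \ref{base}.
\end{proof}

\section{The inductive step}

We prove Theorem \ref{base} by deleting one face at a time. The differences lost at each step are counted by the following lemma, whose proof occupies \S5.

\begin{lemma} \label{sum}
Let $P,Q$ be finite, non-empty subsets of a Euclidean space with $|P| \geq |Q|$ and $\dim(P)=m$. Then
\[ 2|P+Q| \geq 2|P| + (m+1)(|Q|-1). \]
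\end{lemma}

\begin{proof}[Proof of Theorem \ref{base}]
We induct on $|X|$, for all $k$ at once, and we may assume that $X \subseteq \R^k$. Take a facet of the convex hull of $X$ that contains as many points of $X$ as possible, and let $F$ be the set of these points. Then $\dim(F)=k-1$, and so $|F| \geq k$. Let $\varphi$ be a linear functional whose minimum over $X$ is attained precisely on $F$, let $G$ be the set of points of $X$ at which it is maximal, and put $Y = X \setminus G$. As $G$ lies in some facet, we have $|G| \leq |F|$.

Write $\Delta = \max_X \varphi - \min_X \varphi > 0$. Then $\varphi = \Delta$ on $G-F$, and $\varphi=-\Delta$ on $F-G$, while $|\varphi|<\Delta$ on $Y-Y$. These three sets are therefore disjoint, and Lemma \ref{sum} with $P=F$ and $Q=-G$ gives
\begin{equation} \label{peel}
|X-X| \geq |Y-Y| + 2|F| + k(|G|-1).
\end{equation}

If $Y \neq F$, then $\dim(Y)=k$. Since $2|F| \geq k+|G|$, inequality \eqref{peel} shows that $|X-X| \geq |Y-Y| + (k+1)|G|$. The required lower bound for $X$ exceeds that for $Y$ by at most $(k+1/2)|G|$, so we are done by induction.

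If $Y=F$, then $|Y-Y| \geq (k-1)|F|+1$. This is trivial for $k=1$, and follows from the inductive hypothesis for $k \geq 2$. Now \eqref{peel} becomes
\[ |X-X| \geq k|X| + 1 + (|F|-k), \]
which suffices because $|F| \geq k$ and $|F| \geq |X|/2$.
\end{proof}

\section{A lower bound for sumsets}

\begin{proof}[Proof of Lemma \ref{sum}]
We induct on $|Q|$. The case $|Q|=1$ is trivial, so let $|Q| \geq 2$, whence $m \geq 1$.

We first pick a vertex $p$ of the convex hull of $P$. If $|P|=m+1$, any vertex will do. Otherwise, take $m+1$ affinely independent vertices, write some other point of $P$ as an affine combination of them, and let $p$ be one whose coefficient is non-zero. In this case $p$ lies in the affine span of $P \setminus\{p\}$, so that $\dim(P \setminus \{p\})=m$.

Choose a linear functional $\varphi$ whose minimum over $P$ is attained only at $p$. After a small perturbation, its minimum over $Q$ is also attained at a single point $q$. Translating $P$ and $Q$ separately, we may assume that $p=q=0$. Put
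\[ P' = P \setminus\{0\}, \qquad Q' = Q \setminus \{0\}, \qquad R = (P' \cup Q') \setminus (P'+Q'). \]
As $\varphi>0$ on $P' \cup Q'$, each element of $P' \cup Q'$ outside $R$ is a sum of two elements of $P' \cup Q'$ with smaller values of $\varphi$. Repeating this, we see that every element of $P'\cup Q'$ is a sum of elements of $R$. Hence the linear span of $R$ contains $P$, and $|R| \geq m$. The set $R \cup \{0\}$ lies in $P \cup Q \subseteq P+Q$ and misses $P'+Q'$, so
\[ |P+Q| \geq |P'+Q'| + m+1. \]
With $m' = \dim(P')$, the inductive hypothesis now gives
\begin{align*}
2|P+Q| &\geq 2(|P|-1) + (m'+1)(|Q|-2) + 2(m+1) \\
&= 2|P| + (m+1)(|Q|-1) + \big[(m-1) - (m-m')(|Q|-2)\big].
\end{align*}
The term in square brackets is non-negative if $m'=m$. If $m' \neq m$, then our choice of $p$ forces $|P|=m+1$ and $m'=m-1$, and the term is non-negative because $|Q| \leq |P|$.
\end{proof}

This completes the proof of Theorem \ref{main}.

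\section{The sharp error term}

\begin{proof}[Proof of Theorem \ref{sharp}]
As before, we may assume that $|A-A| \leq 2d|A|$, and Lemma \ref{few} provides $v \neq 0$ with
\[ r = |\pi_v(A)| \leq 4d|A|^{1-\delta} \leq |A|/(4d^3). \]
We keep the notation of \S3, noting that now $k \geq 3$. If $r \leq 2k$, then Theorem \ref{lines} gives
\[ |A-A| \geq c_d|A| - (k+1/k)r + 1 \geq c_d|A| - (2k^2+1), \]
and $2k^2+1 = 2d^2-4d+3$, as required.

Suppose that $r>2k$, and put $c' = 2k+2/(2k-1)$. We claim that $N_j \geq c'j$ for every $j$. For $j<2k$, this is immediate from the first inequality in \eqref{Nj2}. For $j>2k$, the same inequality gives
\[ \frac{N_j}{j} - 2k \geq 1 - \frac{2k-2}{j} \geq \frac{3}{2k+1} \geq \frac{2}{2k-1}. \]
For $j=2k$, it is enough to show that $N_j \geq 2kj+4$. If $k_j<k$, this follows from \eqref{Nj}. If $k_j=k$, we use the point $x_{j+1}$, which exists because $r>2k$. The pair chosen for an element of $X_{j+1}-X_{j+1}$ has at least one entry at most $j$, since the pair chosen for $0$ is $(1,1)$. It has two such entries if the element lies in $X_j-X_j$. Thus, by Theorem \ref{base},
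\[ N_j \geq |X_j-X_j| + |X_{j+1}-X_{j+1}| \geq 2kj+k+2 \geq 2kj+4, \]
and the claim is proved.

Since $c' \leq 2d$ and $c'-c_d = 1/(k(2k-1)) > 1/(2d^2)$, we deduce from \eqref{parts} and \eqref{layers} that
\[ |A-A| \geq c'(|A|-r) \geq \Big(c' - \frac{1}{2d^2}\Big)|A| > c_d|A|. \qedhere \]
\end{proof}

\end{document}
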